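\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Hierarchical Source Codes Beyond the Exponent:\\
Optimality of the Random Ensemble and the Price of Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merhav related tree--structured source codes to the generalized random energy model. For the binary symmetric source and a two--stage random ensemble, he found the exponent of the characteristic function of the distortion. We determine this function up to a constant factor, for any number of stages and any rates that stay away from the lossless rate. We also show that no code on the same tree beats the ensemble by more than a constant factor. With no restriction on the rates, the factor is at most a power of the logarithm of the number of stages, and such a factor does occur. For equal rates, we find the price of reduced delay to within a bounded number of errors. In particular, a decoding lag of order $\sqrt n$ is necessary and sufficient to match block codes of length $n$. Finally, we obtain the optimal exponent for every discrete memoryless source and every tree with level--dependent branching.
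\end{abstract}

\section{Introduction}

The distortions that the words of a random codebook induce on a source word behave like the energy levels of a disordered system, and the encoder searches for the ground state. If the codebook is drawn along a tree, the decoder can begin its output before it has received the whole description. Merhav \cite{M07} observed that the relevant system is then Derrida's generalized random energy model (GREM) \cite{D85}. For the binary symmetric source (BSS) and two stages, he computed the exponential rate of $\bE\{e^{-s\cdot\mathrm{distortion}}\}$. Obuchi, Takahashi and Takeda \cite{OTT} rederived it by the replica method. That random tree codes can attain the distortion--rate function is much older (see \cite{J69}, \cite{G74}, and also \cite{M08}).

Finer results are available in special cases. The redundancy of block codes was found in \cite{ZYW}. A random tree code is a branching random walk, and the extremes of such processes have been located to within $O(1)$ in several settings. These include the homogeneous case \cite{B78}, \cite{ABR}, \cite{A13}, a Gaussian GREM with $n^a$ levels \cite{SK}, finitely many macroscopic regimes \cite{FZ}, \cite{Mal}, and Gaussian steps with i.i.d.\ branching numbers \cite{Kr}. Each of these works treats the random tree for a particular pattern of branching.

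The motivating question of \cite{M07} is whether reduced delay costs anything in performance. A full answer has to cover all codes on a given tree, allow the number of stages $k$ to grow with the block length $n$, and see differences smaller than exponential. We give three results in this direction.

The first (Theorem \ref{t1}) is the exponent of the best code, for any discrete memoryless source, any $k\le n$ and any rates. It is the block exponent averaged along the convex minorant of the cumulative rate, and a random ensemble attains it.

The second (Theorem \ref{t2}) is the main result. For the BSS, a simple recursion bounds the performance of every code, and the fair--coin ensemble meets this bound up to a constant factor. No regularity of the rates is required. The only condition is that the final portions of the block are coded below the lossless rate. Without this condition the factor is at most a power of $\ln k$, and a power of $\ln k$ cannot be avoided. The proof rests on the observation that the bias of a maximal flow through the tree is a bounded supermartingale. This takes the place of the barrier estimates that usually have to be tailored to the branching pattern.

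The third (Theorem \ref{t3}) is explicit. Suppose that the stages have length $\ell$ and rate $R$, and that the decoder may read $b$ nats ahead. Then the best code and the ensemble both have expected distortion
$$n\delta(R)+\frac1{s_R}\left[\frac12\ln n+\ln\left(1+\frac{n}{\ell+b^2}\right)\right]+O(1),$$
where $\delta(R)$ is the distortion--rate function and $s_R=\ln[(1-\delta(R))/\delta(R)]$.

The constant--factor results are proved for the BSS only, which is the setting of \cite{M07}. For other sources our error in the exponent is $O(\sqrt n)$. We do not determine the best power of $\ln k$, and we do not treat channel codes.

Section 2 fixes notation. Section 3 describes the codes and the known tools that we use. Section 4 contains the results, and the more technical proofs are deferred to the Appendix.

\section{Notation Conventions}

Random variables are written in capitals. We write $z^t=(z_1,\ldots,z_t)$ and $\bz=z^n$, and $|z^t|$ is the Hamming weight. For a measure $\mu$ on words of length $n$, $\|\mu\|$ is the total mass and $\mu(z^t)$ is the mass of the words that begin with $z^t$. The expectation of $A$ times the indicator of an event $G$ is $\bE\{A;G\}$. The binary entropy $h$, the divergence $D(\cdot\|\cdot)$ and the mutual information $I$ are in nats, and $[a]_+=\max\{a,0\}$.

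The letters $c$ and $C$ stand for positive constants that may change from line to line. They never depend on $n$ or on the tree, and subscripts show other dependencies. We write $a\asymp b$ if $cb\le a\le Cb$.

\section{Background}

\subsection{Hierarchical Codes}

A {\it profile} is a sequence of positive integers $m_1,\ldots,m_n$. It defines a tree in which every node of depth $t-1$ has $m_t$ children. Put $M_t=m_1\cdots m_t$ and $B_t=\ln M_t$, with $M_0=1$, and let $k$ be the number of indices with $m_t>1$.

A {\it code} assigns a reproduction letter to every node other than the root. The codewords are read along the paths from the root to the leaves, so the decoder can output letter $t$ after reading $B_t$ nats. The encoder sees the whole source word and selects a codeword of least total distortion $\Delta$. A stage of length $n_i$ and rate $R_i$, in the sense of \cite{M07}, has $m_t=e^{n_iR_i}$ at its first letter and $m_t=1$ at the others.

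In an {\it ensemble}, the labels are independent and those of depth $t$ have a common law $Q_t$. For the BSS, the distortion is always Hamming and $Q_t$ is always uniform. For $s>0$, let $\Psi(s)=\bE\{e^{-s\Delta}\}$, averaged over the source and the ensemble. Let $\Psi^*(s)$ be the largest value of $\bE\{e^{-s\Delta}\}$ over all codes with the given profile. Clearly $\Psi\le\Psi^*$.

\subsection{The Known Exponents}

For $0<R<\ln2$, let $\delta(R)<1/2$ solve $h(\delta)=\ln2-R$. For block codes of rate $R$ and the BSS, the exponent of $\Psi(s)$ is \cite{M07}
\begin{equation}\label{u}
u(s,R)=\begin{cases}s\delta(R)&s\le s_R\\ \ln2-R-\ln(1+e^{-s})&s\ge s_R.\end{cases}
\end{equation}
Consider two stages with $n_1=\lambda n$ and average rate $R$. It is shown in \cite{M07} that the exponent is $\lambda u(s,R_1)+(1-\lambda)u(s,R_2)$ if $R_1<R_2$. If $R_1>R_2$, it is the minimum of two explicit functions, which equals $u(s,R)$ for small $s$.

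\subsection{Flows on Trees}

Let $Q=\prod_tQ_t$, and let $\mu\ll Q$ be a nonzero measure on reproduction words. Define its {\it loads} and its {\it energy} by
$$L_t(y^t)=\frac{\mu(y^t)}{M_tQ(y^t)},\qquad
\calE(\mu)=\sum_{t=0}^n\beta_t\sum_{y^t}\mu(y^t)L_t(y^t),$$
where $\beta_t=1-1/m_{t+1}$ for $t<n$ and $\beta_n=1$. Note that $L_0=\|\mu\|$. We call $\mu$ {\it admissible} if all its loads are at most $1$. The next lemma is a form of the capacity bound of Lyons \cite{L92}.

\begin{lemma}\label{l1}
The random code has a codeword in the support of $\mu$ with probability at least $\|\mu\|^2/\calE(\mu)$. If $\mu$ is admissible, this is at least $\|\mu\|/(k+1)$.
\end{lemma}

\begin{proof}
Let $A$ be the sum of $L_n$ over all $M_n$ codewords, so that $\bE A=\|\mu\|$. There are $\beta_tM_n^2/M_t$ ordered pairs of leaves whose last common ancestor has depth $t$. Each contributes $M_n^{-2}\sum_{y^t}\mu(y^t)^2/Q(y^t)$ to $\bE A^2$. Hence $\bE A^2=\calE(\mu)$, and the Cauchy--Schwarz inequality gives the first claim. The second follows from $\sum_t\beta_t\le k+1$.
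\end{proof}

For the BSS we apply this to the error words $\bz=\bx\oplus\by$, which again form a fair--coin ensemble. Admissibility then means that $\mu(z^t)\le M_t2^{-t}$ for all $t\ge0$ and all $z^t$.

\subsection{Facts About Random Walks}\label{facts}

Theorem \ref{t3} uses the following published results.

{\it Nagaev's bound} \cite{N70}. Consider i.i.d.\ steps of mean zero, unit variance and third absolute moment at most $A$. Uniformly in $x\ge0$, the probability that the first $j$ partial sums are all at most $x\sqrt j$ is within $C_A/\sqrt j$ of $\sqrt{2/\pi}\int_0^xe^{-y^2/2}dy$.

{\it The cycle lemma} \cite{T67}. If $j$ exchangeable variables have sum zero, then all their partial sums are nonnegative with probability at least $1/j$. If each is at most $a$ and their sum is $x>0$, then all partial sums are positive with probability at least $x/(aj)$.

{\it The FKG inequality} \cite{FKG}. Decreasing events in $\bz$ are positively correlated under a product measure. Increasing events in the path $(|z^t|)_{t\le n}$ are positively correlated under the uniform law on the words of a given weight.

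\section{The Performance of Hierarchical Codes}

\subsection{The Exponent}

Let $P$ be a memoryless source on a finite alphabet, with no letter of probability zero. Let $d$ be a finite single--letter distortion measure on a finite reproduction alphabet. For a joint law $W$ of a source letter and a reproduction letter, put $g(W)=D(W_X\|P)+s\bE_Wd$, and define
\begin{equation}\label{ugen}
u(s,R)=\min_W\{g(W)+[I(W)-R]_+\}.
\end{equation}
Both $g(W)$ and $g(W)+I(W)=D(W\|P\times W_Y)+s\bE_Wd$ are convex in $W$. Therefore $u$ is convex and nonincreasing in $R$. For the BSS, convexity lets us take $W$ invariant under complementing both letters. Then $W_Y$ is uniform and (\ref{ugen}) reduces to (\ref{u}).

As is usual for the GREM \cite{BK}, a convex hull enters. Let $\bar B_t$ be the greatest convex minorant of $B_t$ on $\{0,\ldots,n\}$, and let $\bar R_t=\bar B_t-\bar B_{t-1}$.

\begin{theorem}\label{t1}
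For every profile and every $s>0$, there are laws $Q_t$, uniform in the case of the BSS, such that
$$\sum_{t=1}^nu(s,\bar R_t)\le-\ln\Psi^*(s)\le-\ln\Psi(s)\le\sum_{t=1}^nu(s,\bar R_t)+C_{P,d,s}\sqrt n .$$
\end{theorem}

\begin{proof}
Fix a code. Draw $X^n$ from $\tilde P\propto P^ne^{-s\Delta}$, and let $Y^n$ be its codeword. Then $-\ln\bE_P\{e^{-s\Delta}\}=D(\tilde P\|P^n)+s\bE_{\tilde P}\Delta$. By the chain rule, this is the sum over $t$ of the mean of $g$ at the conditional law of $(X_t,Y_t)$ given $X^{t-1}$. Since $g(W)\ge u(s,I(W))$, Jensen's inequality shows that it is at least $\sum_tu(s,I_t)$, where $I_t=I(X_t;Y_t|X^{t-1})$. Moreover,
$$\sum_{i\le t}I_i\le I(X^t;Y^t)\le B_t.$$
Let $-\rho_t$ be the right derivative of $u(s,\cdot)$ at $\bar R_t$, and put $\rho_{n+1}=0$. The sequence $\rho_t$ is nonincreasing, and $\rho_t>\rho_{t+1}$ only if $\bar B_t=B_t$. Convexity and summation by parts give
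$$\sum_t[u(s,I_t)-u(s,\bar R_t)]\ge\sum_t(\rho_t-\rho_{t+1})\Big(\bar B_t-\sum_{i\le t}I_i\Big)\ge0 .$$

For the last inequality of the theorem, let $W_t$ attain $u(s,\bar R_t)$, let $Q_t$ be its $Y$--marginal, and let $W=\prod_tW_t$. Let $\Gamma$ be the set of pairs $(\bx,\by)$ such that
$$\ln\frac{W(y^t|x^t)}{Q(y^t)}\le\sum_{i\le t}I(W_i)+C\sqrt n\quad\mbox{for all }t,$$
$$\ln\frac{W(\bx)}{P^n(\bx)}+sd(\bx,\by)\le\sum_tg(W_t)+C\sqrt n .$$
The left sides are sums of independent terms of bounded variance. By Kolmogorov's inequality, $W(\Gamma)\ge1/2$ for a suitable $C$.

Put $\gamma=\sum_t[I(W_t)-\bar R_t]_++C\sqrt n$. Since $\bar B_t\le B_t$, the measure $\mu_{\bx}(\by)=e^{-\gamma}W(\by|\bx)1_\Gamma(\bx,\by)$ is admissible. By Lemma \ref{l1}, with probability at least $\|\mu_{\bx}\|/(n+1)$ some codeword $\by$ satisfies $(\bx,\by)\in\Gamma$. In that case $P^n(\bx)e^{-s\Delta}\ge W(\bx)\exp\{-\sum_tg(W_t)-C\sqrt n\}$. Summing over $\bx$ completes the proof.
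\end{proof}

For two stages with $R_1<R_2$ we recover the formula of \cite{M07}, now with a converse for all codes. For $R_1\ge R_2$ we have $\bar R_t\equiv R$, so the exponent is $u(s,R)$ for {\it all} $s$. Thus the loss at large $s$ that is described in \cite{M07} does not occur, in agreement with the replica calculation of \cite{OTT}.

\subsection{Optimality up to a Constant Factor}

From now on the source is the BSS. For integers $x$, define $f_n(x)=1\{x\ge0\}$ and
\begin{equation}\label{rec}
\hat f_t(x)=m_{t+1}\frac{f_{t+1}(x)+f_{t+1}(x-1)}2,\qquad f_t(x)=\min\{1,\hat f_t(x)\}.
\end{equation}
These functions are nondecreasing in $x$ and take $O(n^2)$ operations to compute. Put
$$F(D)=f_0(D),\qquad \Phi(s)=(1-e^{-s})\sum_{D\ge0}e^{-sD}F(D),\qquad D^*=\min\{D:F(D)=1\}.$$
For a fixed $\epsilon\in(0,1/2]$, consider a suffix condition and a prefix condition:
\begin{align}
B_n-B_t&\le(\ln2-\epsilon)(n-t)+1/\epsilon&&(1\le t\le n),\tag{S}\\
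B_t&\ge\epsilon t&&(1\le t\le n).\tag{P}
\end{align}
Condition (S) holds if every stage after the first has rate at most $\ln2-\epsilon$. Condition (P) holds if every stage has rate at least $\epsilon$. The number and the lengths of the stages are unrestricted.

\begin{theorem}\label{t2}
Every code satisfies $\Pr\{\Delta\le D\}\le F(D)$ for all $D$, and so $\Psi(s)\le\Psi^*(s)\le\Phi(s)$. In the other direction, the following hold for every $s>0$.
\begin{enumerate}
\item[(a)] For every profile, $\Psi(s)\ge c_s[\ln(k+2)]^{-Cs}\,\Phi(s)$.
\item[(b)] Under {\rm(S)}, $\Psi(s)\ge c_{s,\epsilon}\Phi(s)$.
\item[(c)] Under {\rm(S)} and {\rm(P)}, the ensemble satisfies $\Pr\{\Delta\le D\}\ge c_\epsilon F(D)$ for all $D$. Its expected distortion, and that of the best code, are both within $C_\epsilon$ of $D^*$.
\item[(d)] If $m_t=2$ for all $t$ and $n\ge2$, then $\Psi^*(s)=1$ but $\Psi(s)\le C_s(\ln n)^{-s/2}$.
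\end{enumerate}
\end{theorem}

Part (d) is a quantitative form of a phenomenon found by Bramson \cite{B78b}. It shows that (S) cannot be dropped from (b), and that a power of $\ln k$ is needed in (a). Nor can (P) be dropped from (c): a complementary pair of codewords beats a random pair by order $\sqrt n$ in expected distortion.

\subsubsection{The Converse}

For any code, the law of the error word is admissible. Indeed, a given error prefix $z^t$ is compatible with at most $M_t$ source prefixes. Now let $\mu$ be any admissible measure. Backward induction on $t$, using (\ref{rec}), shows that the words of weight at most $D$ that begin with $z^t$ have mass at most $M_t2^{-t}f_t(D-|z^t|)$. Taking $t=0$ and then summing by parts, we get
\begin{equation}\label{conv}
\mu\{|\bz|\le D\}\le F(D),\qquad \sum_{\bz}\mu(\bz)e^{-s|\bz|}\le\Phi(s).
\end{equation}
This proves the first assertion of the theorem.

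\subsubsection{The Maximal Flow}

Fix $D\ge0$ and define the law $\pi$ of a binary process as follows. Given $Z^t$, with $x=D-|Z^t|$, the next letter is $1$ with probability
$$q_t=\frac{f_{t+1}(x-1)}{f_{t+1}(x)+f_{t+1}(x-1)}\le\frac12 .$$
The process visits only states with $f_t(x)>0$, so $|Z^n|\le D$. The loads of the measure $F(D)\pi$ along the process satisfy
$$L_0=f_0(D),\qquad L_{t+1}=L_t\,\frac{f_{t+1}(D-|Z^{t+1}|)}{\hat f_t(D-|Z^t|)}.$$
By induction, $L_t\le f_t(D-|Z^t|)\le1$. Hence $F(D)\pi$ is admissible, and
\begin{equation}\label{V}
V_t:=-\ln L_t=B_t-t\ln2-\ln F(D)-\ln\pi(Z^t)\ge0 .
\end{equation}

The key property is that {\it $q_t$ is a supermartingale}. Given $Z^t$, the continuations $01$ and $10$ have probabilities $A\chi(x)$ and $A\chi(x-1)$, where
$$A=\frac{m_{t+2}f_{t+2}(x-1)}{2[f_{t+1}(x)+f_{t+1}(x-1)]},\qquad\chi=\min\{1,1/\hat f_{t+1}\}.$$
Since $\chi$ is nonincreasing, $10$ is at least as likely as $01$. Adding the probability of $11$ to both gives $q_t\ge\bE\{q_{t+1}|Z^t\}$.

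To keep $V_t$ small without ever letting it become negative, the process has to be steered through changes of $q_t$. A bounded supermartingale has only a bounded budget for such changes. The following lemma, proved in Subsection A.1, makes this precise.

\begin{lemma}\label{l2}
Let $\pi$ be the law of a binary process for which $q_t=\pi(Z_{t+1}=1|Z^t)$, $0\le t<n$, is a supermartingale with values in $[0,1/2]$. Suppose that $V_t=b_t-\ln\pi(Z^t)\ge0$ almost surely, where the $b_t$ are deterministic. There is an absolute integer $C_0\ge1$ such that for all $0<\alpha\le1/4$,
$$\sum_{t<n}\bE\left\{e^{-\alpha V_t};\ \alpha\le q_t\le\tfrac12-\alpha\right\}\le\alpha^{-C_0}.$$
\end{lemma}

\subsubsection{From the Flow to the Ensemble}

For $\sigma>0$, call $D\ge0$ {\it $\sigma$--steep} if $F(D-1)\le e^{-\sigma}F(D)$.

\begin{lemma}\label{l3}
If $D$ is $\sigma$--steep, then the ensemble satisfies
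\begin{enumerate}
\item[(i)] $\Pr\{\Delta\le D+r(1+\log_2\log_2(k+2))\}\ge c_\sigma F(D)$, where $r=4C_0+1$;
\item[(ii)] $\Pr\{\Delta\le D\}\ge c_{\sigma,\epsilon}F(D)$, provided that {\rm(S)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Prepend one letter with no branching. This can only increase $\Delta$. It preserves $k$, preserves (S) for $t\ge2$, and reduces $F(D)$ by at most a factor of $2$. For the new profile, $q_0\le1/(1+e^\sigma)<1/2$. We work with this profile.

Let $G$ be the event that $q_t\le\frac12-\alpha$ for all $t<n$. By the maximal inequality for nonnegative supermartingales,
\begin{equation}\label{G}
\pi(G)\ge1-\frac{q_0}{1/2-\alpha}\ge c_\sigma
\end{equation}
once $\alpha$ is small enough in terms of $\sigma$. The proof of (i) continues in Subsection A.2.

For (ii), require also that $h(\alpha)\le\epsilon/2$. The function $h$ is concave and increasing on $[0,1/2]$. Therefore the entropy of the remaining letters, given the value of $Z^t$, is at most $(n-t)h(q_t)$. Take the conditional expectation of $V_n\ge0$ in (\ref{V}) and use (S). If $t\ge2$ and $q_t<\alpha$, we obtain
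$$V_t\ge(n-t)[\ln2-h(q_t)]-(B_n-B_t)\ge\frac\epsilon2(n-t)-\frac1\epsilon .$$
So the times with $q_t<\alpha$ contribute at most $C_\epsilon$ to $\sum_te^{-V_t}$. On $G$, Lemma \ref{l2} covers all other times $t<n$. Thus $\mu=F(D)\pi1_G$, whose loads are at most $e^{-V_t}$, satisfies
$$\calE(\mu)\le F(D)\sum_{t\le n}\bE\{e^{-V_t};G\}\le C_{\sigma,\epsilon}F(D).$$
Since $\|\mu\|\ge c_\sigma F(D)$, Lemma \ref{l1} gives (ii).
\end{proof}

Now take $\sigma=s/2$. If $D$ is not steep, then $e^{-sD}F(D)\le e^{-s/2}\cdot e^{-s(D-1)}F(D-1)$. Hence the steep values of $D$ carry at least a fraction $1-e^{-s/2}$ of the sum that defines $\Phi(s)$. Since $\Psi(s)=(1-e^{-s})\sum_De^{-sD}\Pr\{\Delta\le D\}$, parts (a) and (b) of Theorem \ref{t2} follow from Lemma \ref{l3}. Parts (c) and (d) are proved in Subsection A.3.

\subsection{The Price of Delay}

Fix $R\in(0,\ln2)$. Divide the block into $N$ stages of length $\ell=n/N$ and rate $R$, and let the decoder read $b\ge0$ nats ahead. Allowing for rounding, this means that
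\begin{equation}\label{prof}
0\le B_t-\min\{nR,\ \lceil t/\ell\rceil\ell R+b\}\le1\qquad(1\le t\le n).
\end{equation}

\begin{theorem}\label{t3}
Assume {\rm(\ref{prof})} and put $\kappa=1+n/(\ell+b^2)$. Then
$$\Psi(s)\asymp\Psi^*(s)\asymp e^{-nu(s,R)}\times
\begin{cases}(\kappa\sqrt n)^{-s/s_R}&0<s<s_R\\ \kappa^{-1/2}&s=s_R\\ 1&s>s_R.\end{cases}$$
The expected distortions of the ensemble and of the best code are both
$$n\delta(R)+\frac{\ln(\kappa\sqrt n)}{s_R}+O(1).$$
The constants depend only on $R$ and $s$. The same conclusions hold with $\kappa=1$ for every profile with $B_n\le nR+1$ and $B_t\ge\min\{nR,tR+\sqrt n\}$ for $1\le t\le n$.
\end{theorem}

The proof is in Subsection A.4. With $b=0$, the coefficient of $\ln n$ moves from $1/2$ for block codes to $3/2$ for letter--by--letter decoding. This agrees with \cite{ABR} and with the Gaussian result of \cite{SK}, and here it holds for the best code as well. Three consequences concern code design.

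First, $N$ equal stages cost $s_R^{-1}\ln N+O(1)$ errors more than a block code, and no choice of labels avoids this. Using $N$ independent block codes instead would give a total redundancy of $N[(2s_R)^{-1}\ln\ell+O(1)]$. So the tree is useful even at equal rates, although the exponent cannot detect it.

Second, a letter--by--letter decoder comes within $O(1)$ errors of the best block code if and only if its lag $b$ is at least of order $\sqrt n$.

Third, the last assertion of the theorem applies, for large $n$, to the two--stage ensemble of \cite{M07} with fixed $\lambda$ and $R_1>R_2$. That ensemble is therefore within a constant factor of the best unstructured code for every $s$.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{A.1 Proof of Lemma \ref{l2}}

Denote the sum by $\Sigma(\alpha)$. It is nonincreasing in $\alpha$ and at most $n$. It suffices to show that, for all $\alpha$ below an absolute constant,
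\begin{equation}\label{boot}
\Sigma(\alpha)\le\alpha^{-35}+2^{-36}\,\Sigma(\alpha/2),
\end{equation}
because iteration then gives $\Sigma(\alpha)\le2\alpha^{-35}$. Put $J=\lceil\alpha^{-8}\rceil$ and $\xi=\alpha/(8J)$. For $J\le t<n$, let $E_t$ be the event that $|q_j-q_{t-J}|\le\xi$ for all $t-J\le j\le t$.

\paragraph{Step 1: The bias rarely moves.}
The function $\varphi(x)=x(1-x)$ is concave and increasing on $[0,1/2]$, so $\varphi(q_t)$ is a supermartingale. Also, $\varphi(x)-\varphi(y)=(1-2x)(x-y)+(x-y)^2$. Let $\tau$ be the first time at which the condition defining $E_t$ fails, or $t$ if it never fails. Optional stopping gives
$$\xi^2\pi(E_t^c)\le\bE(q_\tau-q_{t-J})^2\le\bE\varphi(q_{t-J})-\bE\varphi(q_t).$$
The sum over $t$ telescopes, and so
\begin{equation}\label{rare}
\sum_t\pi(E_t^c)\le J/(4\xi^2).
\end{equation}

\paragraph{Step 2: Comparison with independent letters.}
Condition on a value of $Z^{t-J}$ for which $q=q_{t-J}$ lies in $[\alpha-\xi,\frac12-\alpha+\xi]$. For the other values, $E_t$ is incompatible with $\alpha\le q_t\le\frac12-\alpha$. Let $\pi'$ be the conditional law of the next $J$ letters, and let $Q$ be the i.i.d.\ law with parameter $q$.

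Up to and including letter $\tau$, each one--step likelihood ratio is within $1/(4J)$ of $1$. So the cumulative ratio lies in $[1/2,2]$. Consequently $\pi'/Q\in[1/2,2]$ on $E_t$, and $Q(E_t^c)\le2\pi'(E_t^c)$.

Let $U$ be obtained from $V_t$ by replacing $\pi'$ with $Q$. If $i$ of the $J$ letters are ones, then $U=v+\vartheta i$, where $v$ is a constant and $\vartheta=\ln[(1-q)/q]\in[\alpha,\ln(2/\alpha)]$. On $E_t$ we have $|U-V_t|\le1$. Since $V_t\ge0$, it follows that $U\ge-1$ on $E_t$, and therefore
\begin{equation}\label{neg}
Q(U<-1)\le2\pi'(E_t^c).
\end{equation}

\paragraph{Step 3: A binomial inequality.}
We claim that
\begin{equation}\label{bin}
\bE_Q\{e^{-\alpha U};U\ge-1\}\le CJ\,Q(U<-1)+Ce^{-c/\alpha}\,\bE_Q\{e^{-\alpha U/2};U\ge-1\}.
\end{equation}
Let $i_0$ be the least $i\in\{0,\ldots,J\}$ with $v+\vartheta i\ge-1$. If there is none, the left side vanishes. The weights $w_i=Q(i\mbox{ ones})e^{-\alpha(v+\vartheta i)}$ are proportional to a binomial law whose parameter $q'$ satisfies $q'/(1-q')=e^{-(1+\alpha)\vartheta}$. Thus $c\alpha^2\le q'\le1/2$, and this law has standard deviation $\varsigma\ge c\alpha^{-3}$. Let $i^*$ be a mode; it is within $1$ of the mean.

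If $i_0>i^*$, unimodality gives
$$\sum_{i\ge i_0}w_i\le Jw_{i_0-1}\le Je^{\alpha(1+\vartheta)}Q(U<-1),$$
and $e^{\alpha(1+\vartheta)}$ is bounded. If $i_0\le i^*$, the Berry--Esseen theorem shows that the indices $i\ge i^*+\varsigma$ carry at least one tenth of $\sum_iw_i$. For these indices $U\ge\vartheta\varsigma-1$, and so $e^{-\alpha U}\le Ce^{-c/\alpha}e^{-\alpha U/2}$. In both cases (\ref{bin}) holds.

\paragraph{Step 4: Conclusion.}
Split the last expectation in (\ref{bin}) over $E_t$ and $E_t^c$. By Step 2,
$$\bE_{\pi'}\{e^{-\alpha V_t};E_t\}\le CJ\pi'(E_t^c)+Ce^{-c/\alpha}\,\bE_{\pi'}\{e^{-\alpha V_t/2};E_t\}.$$
On $E_t$ we have $\alpha/2\le q_t\le\frac12-\alpha/2$. Average over $Z^{t-J}$, add $\pi(E_t^c)$ for the contribution of $E_t^c$, and sum over $t$. The terms with $t<J$ contribute at most $J$. By (\ref{rare}),
$$\Sigma(\alpha)\le J+CJ^2/\xi^2+Ce^{-c/\alpha}\,\Sigma(\alpha/2).$$
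Since $J^2/\xi^2\le C\alpha^{-34}$, this gives (\ref{boot}) for small $\alpha$.\qed

\subsection*{A.2 Proof of Lemma \ref{l3}(i)}

When $q_t$ is small, the process produces long runs of zeros. A few errors inserted at random into such a run reduce all later loads. The doubly exponential scales below are those of the critical walk in \cite{B78b}.

Let $a_i=2^{2^i}$. Choose $i_0\ge1$, depending only on $\sigma$, such that $a_{i_0}>r$, $a_{i_0}^{-2}\le\alpha$, and $\sum_{i\ge i_0}1/a_i$ is at most half of the constant in (\ref{G}). Let $i_1=\max\{i_0,\lceil\log_2\log_2(k+2)\rceil\}$, so that $a_{i_1}\ge k$.

Put $\tau_{i_0-1}=0$. For $i_0\le i\le i_1$, let $\tau_i'$ be the first $t\in[\tau_{i-1},n)$ with $q_t<a_i^{-2}$, or $n$ if there is none. Let $\tau_i=\min\{n,\tau_i'+a_i\}$. The $i$--th {\it window} consists of the positions $\tau_i'+1,\ldots,\tau_i$. Since $q_t$ is a supermartingale, this window contains a one with probability at most $a_i\cdot a_i^{-2}$. Let $G'$ be the event that $G$ occurs and that all windows contain only zeros. Then $\pi(G')\ge c_\sigma$.

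On $G'$, overwrite the $i$--th window, for each $i$, with an independent uniformly chosen word of length $a_i$ and weight $r$, truncated at position $n$. Let $\mu$ be the image of $F(D)\pi1_{G'}$ under this operation. It has mass at least $c_\sigma F(D)$, and its words have weight at most $D+r(1+\log_2\log_2(k+2))$.

A prefix of the new word determines the corresponding prefix of the old one. Indeed, the windows are determined causally by the old word, which vanishes inside them and is unchanged outside. So the load of $\mu$ at time $t$ is at most $e^{-V_t}$ times a factor $\binom{a_i}{r}^{-1}$ for each window of full length that has ended by time $t$.

We bound $\calE(\mu)/F(D)$ by splitting the time axis. For $\tau_{i-1}\le t<\tau_i'$ we have $a_i^{-2}\le q_t\le\frac12-a_i^{-2}$ on $G'$, so Lemma \ref{l2} applies. The interval $[\tau_i',\tau_i)$ contains at most $a_i$ times. The times in $[\tau_{i_1},n)$ have $\sum\beta_t\le k$, and $t=n$ contributes at most $1$. Hence
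$$\frac{\calE(\mu)}{F(D)}\le a_{i_0}^{2C_0}+a_{i_0}+\sum_{i>i_0}\frac{a_i^{2C_0}+a_i}{\binom{a_{i-1}}{r}}+\frac{k}{\binom{a_{i_1}}{r}}+1 .$$
We have $a_i=a_{i-1}^2$, $\binom ar\ge(a/r)^r$ and $r=4C_0+1$, so the series converges. Also $\binom{a_{i_1}}{r}\ge a_{i_1}\ge k$. The right side is thus at most $C_\sigma$, and Lemma \ref{l1} completes the proof.\qed

\subsection*{A.3 Proof of Parts (c) and (d) of Theorem \ref{t2}}

\subsubsection*{Part (c)}

We first show that, under (P),
\begin{equation}\label{steep}
F(D-1)\le e^{-2\epsilon}F(D)\qquad(0\le D<D^*).
\end{equation}
Let $\rho=F(D-1)/F(D)$. Suppose that $0<f_t(x)<1$ and $f_t(x-1)\ge\rho f_t(x)$, as is the case at $(t,x)=(0,D)$. Write $A_j=f_{t+1}(x-j)$. By (\ref{rec}), $A_1+A_2\ge\rho(A_0+A_1)$. If $A_1\ge\rho A_0$, put $x'=x$. Otherwise $A_2>\rho A_1$, and we put $x'=x-1$. In both cases
$$f_{t+1}(x'-1)\ge\rho f_{t+1}(x'),\qquad f_t(x)\ge m_{t+1}\frac{1+\rho}2f_{t+1}(x')>0 .$$
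Repeat this step until the value $1$ is reached, which happens at some time $1\le\tau\le n$. Then $1>F(D)\ge M_\tau[(1+\rho)/2]^\tau$. By (P), $\rho<2e^{-\epsilon}-1\le e^{-2\epsilon}$, which is (\ref{steep}).

For $D<D^*$, Lemma \ref{l3}(ii) now gives $\Pr\{\Delta\le D\}\ge c_\epsilon F(D)$. One of $D^*-1$ and $D^*$ is $2\epsilon$--steep with $F\ge e^{-2\epsilon}$, so the inequality extends to $D\ge D^*$. Also, (\ref{conv}) and (\ref{steep}) show that every code has $\bE\Delta\ge D^*-C_\epsilon$.

It remains to bound the upper tail of $\Delta$ in the ensemble. Let $2/\epsilon\le t<n$ and $K=\lfloor e^{\epsilon t/2}\rfloor$. From the nodes of depth $t$, form $K$ disjoint groups of size $M'=\lfloor M_t/K\rfloor\ge M_t/(2K)$. On the last $n-t$ letters, the groups define $K$ independent random codes with profile $(M'm_{t+1},m_{t+2},\ldots,m_n)$. This profile satisfies (S) and (P).

Let $F'$ be the function $F$ of the new profile. By (\ref{rec}), $1=f_0(D^*)\le M_tf_t(D^*)$, and so
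$$F'(D^*)\ge\min\{1,M'f_t(D^*)\}\ge1/(2K).$$
Since $1+\ln(2K)/(2\epsilon)\le t$, (\ref{steep}) gives $F'(D^*+t)=1$. Each group therefore attains distortion at most $D^*+t$ with probability at least $c_\epsilon$. The first $t$ letters add at most $t$ errors, so
$$\Pr\{\Delta>D^*+2t\}\le(1-c_\epsilon)^K.$$
For $t\ge n$ the left side is zero. Summing over $t$ gives $\bE\Delta\le D^*+C_\epsilon$.\qed

\subsubsection*{Part (d)}

Labeling the two children of every node by $0$ and $1$ gives $\Delta=0$. For the ensemble of depth $j$, let $p_j(D)=\Pr\{\Delta\le D\}$, which is nonincreasing in $j$. With $x=p_j(D)+p_j(D-1)$,
$$p_{j+1}(D)=x-x^2/4\le p_j(D)+p_j(D-1)-p_j(D)^2/4 .$$
Summing over $J\le j<2J$ gives $p_{2J}(D)\le2\sqrt{1/J+p_J(D-1)}$. By induction on $D$, $p_{2^{D+1}J}(D)\le8J^{-2^{-D-1}}$. Take $J=\lfloor\sqrt n\rfloor$ and $D=\lfloor\frac12\log_2\ln n\rfloor$. For large $n$,
$$\Psi(s)\le8e^{-c\sqrt{\ln n}}+e^{-s(D+1)}\le C_s(\ln n)^{-s/2}.$$
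This proves part (d).\qed

\subsection*{A.4 Proof of Theorem \ref{t3}}

All the profiles in question satisfy (S) and (P), with $\epsilon$ depending only on $R$. By Theorem \ref{t2} and (\ref{conv}), it suffices to bound all admissible measures from above and to exhibit good ones. We use the decomposition at the minimum and the barriers that are customary for branching random walks \cite{B78}, \cite{A13}.

We may assume that $n$ is large and that $b\le\sqrt n$. The case $b>\sqrt n$ is contained in the last assertion of the theorem. That assertion follows from the upper bounds for $(\ell,b)=(n,0)$ and the measures built for $(\ell,b)=(1,\sqrt n)$.

Write $\delta=\delta(R)$, $\theta=s_R$, $w=b+\sqrt\ell$ and $\Lambda=n^{3/2}/w^2$. Then $\kappa\asymp n/w^2$ and $\Lambda\asymp\kappa\sqrt n$. Let $Q$ be the i.i.d.\ law with parameter $\delta$, and put $S_t=\theta(|z^t|-t\delta)$ and $T_j=S_{j\ell}$. Then
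\begin{equation}\label{tilt}
e^{tR}2^{-t}=e^{S_t}Q(z^t).
\end{equation}
Call $0,\ell,\ldots,n$ the {\it stage ends}. By (\ref{prof}), an admissible $\mu$ satisfies $\mu(z^t)\le e^{b+1+S_t}Q(z^t)$ at the stage ends, and $\mu(\bz)\le e^{1+S_n}Q(\bz)$. Conversely, put $\gamma_0=0$ and $\gamma_t=\min\{b,(n-t)R\}$ for $t>0$. Then $\mu$ is admissible if
\begin{equation}\label{suff}
\mu(z^t)\le e^{\gamma_t+tR}2^{-t}\quad\mbox{at all stage ends.}
\end{equation}
The constraints inside a stage follow by summing those at its end.

We need two estimates. They hold for both $T$ and $-T$, uniformly in $\ell$, in $x,y\ge0$, and for parameters near $\delta$:
\begin{align}
Q\Big(\min_{i\le j}T_i\ge-x\Big)&\asymp\min\Big\{1,\frac{x+\sqrt\ell}{\sqrt{(j+1)\ell}}\Big\},\label{w1}\\
Q\Big(\min_{i\le j}T_i\ge-x,\ y\le T_j+x\le y+1\Big)&\le C\,\frac{(x+\sqrt\ell)(y+\sqrt\ell)}{(j\ell)^{3/2}}.\label{w2}
\end{align}
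The first follows from Nagaev's bound, since $T_1/\sqrt\ell$ has a bounded third moment. For its lower half with small $x$ or $j$, first require a bounded number of stages to rise by $c\sqrt\ell$ each. For the second, apply (\ref{w1}) to the first $\lfloor j/3\rfloor$ stages and, in reverse time, to the last $\lfloor j/3\rfloor$. On the middle part use the bound $C/\sqrt t$ on the atoms of $S_t$.

\subsubsection*{Upper Bounds}

Let $\mu$ be admissible. For $s>\theta$, the bound $\mu(\bz)\le e^{nR+1}2^{-n}$ already gives $\sum\mu(\bz)e^{-s|\bz|}\le e^{1-nu(s,R)}$.

For $s\le\theta$, put $\nu=e^{-S_n}\mu$. For an integer $a\ge0$, let $\calB_{i,a}$ be the event that, during the last $i$ stages, $T$ never goes below $T_{N-i}$ and $\lfloor T_N-T_{N-i}\rfloor=a$. Let $\calA$ be any event determined by the first $N-i$ stages. The constraints at the times $n$ and $n-i\ell$ give
\begin{equation}\label{two}
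\nu(\calA\cap\calB_{i,a})\le e\,Q(\calA)\min\{Q(\calB_{i,a}),e^{b-a}\}.
\end{equation}
Let $H_i$ be the sum over $a$ of this minimum, and let $K=w^2/\ell\ge1$. By (\ref{w1}), $H_i\le C(i+1)^{-1/2}$.

For $i\ge K$ we use (\ref{w2}). The terms with $a\le b$ sum to at most $CKi^{-3/2}$. For $a>b$ we use $\min\{A,B\}\le A^{5/6}B^{1/6}$, and these terms sum to at most $C(w/\ell)^{5/6}i^{-5/4}$. Since $w/\ell\le\sqrt K$, we obtain for all $i$
$$H_i\le C(i+1)^{-1/2}\min\{1,K/(i+1)\}^{3/4}.$$
In particular, $\sum_iH_i\le C\sqrt K$. Treating $i\le J/2$ and $i>J/2$ separately gives
\begin{equation}\label{convol}
\sum_{i=0}^J(J-i+1)^{-1/2}H_i\le C\sqrt{K/(J+1)} .
\end{equation}

For $s=\theta$, decompose according to a stage $j$ at which $T$ is minimal. By (\ref{w1}) in reverse time, $\calA=\{T_j=\min_{i\le j}T_i\}$ has probability at most $C(j+1)^{-1/2}$. Then (\ref{two}) and (\ref{convol}) give $\|\nu\|\le Cw/\sqrt n$. This is the required bound, since $\sum\mu(\bz)e^{-\theta|\bz|}=e^{-n\theta\delta}\|\nu\|$.

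For $s<\theta$, we show that
\begin{equation}\label{tail}
\mu\{S_n=\ln\Lambda-x\}\le C(1+x)e^{-x}\qquad(x\ge0).
\end{equation}
The words for which $T$ goes below $-x-b$ have mass at most $e^{1-x}$, by the constraint at the first such stage. Decompose the other words according to a stage $j$ at which $T$ is minimal over $[j_0,N]$, where $j_0=\lceil N/2\rceil$, and according to $a=\lfloor T_N-T_j\rfloor$.

The resulting event $\calA$ requires three things: $T\ge-x-b$ up to stage $j$, $T_j=\min_{j_0\le i\le j}T_i$, and that $T_j$ lies in a given unit interval. Apply (\ref{w1}) to the first $\lfloor j_0/2\rfloor$ stages and, in reverse time, to the stages after $j_0$. Use the bound on atoms in between. This gives
$$Q(\calA)\le C\,\frac{x+w}{n}\,(j-j_0+1)^{-1/2}.$$
By (\ref{two}) and (\ref{convol}), these words have $\mu$--mass at most $C\Lambda e^{-x}(x+w)w/n^{3/2}$, which proves (\ref{tail}).

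Summing (\ref{tail}) over the lattice of values of $x$ gives $\sum\mu(\bz)e^{-s|\bz|}\le Ce^{-ns\delta}\Lambda^{-s/\theta}$ for $s<\theta$. Applied to a maximal flow, it also gives $D^*\ge n\delta+\theta^{-1}\ln\Lambda-C$.

\subsubsection*{Lower Bounds for $s\ge s_R$}

Let $\Gamma$ be the set of words with $S_n\le S_t+\gamma_t$ at all stage ends, and let $\mu=e^{nR}2^{-n}1_\Gamma$. By (\ref{tilt}), this measure satisfies (\ref{suff}). If $Q_s$ is the i.i.d.\ law with parameter $1/(1+e^s)$, then
$$\sum_{\bz}\mu(\bz)e^{-s|\bz|}=e^{-nu(s,R)}Q_s(\Gamma).$$
For $s>\theta$, the walk $S$ has negative drift under $Q_s$, and so $Q_s(\Gamma)\ge c$.

For $s=\theta$ we have $Q_s=Q$, and $\Gamma$ contains the intersection of three decreasing events. The events $\{S_n\le0\}$ and $\{S_n-S_t\le(n-t)R\mbox{ for all }t\}$ each have probability at least $c$. The event that $S_n-S_t\le b$ at all stage ends has probability at least $cw/\sqrt n$, by (\ref{w1}). The FKG inequality gives $Q(\Gamma)\ge cw/\sqrt n$, as required.

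\subsubsection*{Lower Bound for $s<s_R$}

Let $D=\lceil n\delta+\theta^{-1}\ln\Lambda\rceil$. Define $\theta'$, $Q'$ and $S'$ as before, with $D/n$ in place of $\delta$. Put $y=n[h(D/n)-h(\delta)]=\ln\Lambda+O(1)$. In place of (\ref{tilt}) we have $e^{tR}2^{-t}=e^{ty/n+S'_t}Q'(z^t)$. Let
$$\Gamma'=\{S'_n=0\mbox{ and }S'_t\ge-\gamma_t\mbox{ at all stage ends}\},\qquad\mu=\eta e^yQ'1_{\Gamma'} .$$
Consider a stage end $t<n$ and a prefix of a word in $\Gamma'$. Put $\phi=1-t/n$ and $x=S'_t+\gamma_t\ge0$. By (\ref{w2}), the inequality $\min\{1,A\}\le A^\phi$, and the boundedness of $\phi^{-3\phi/2}$,
$$Q'(\Gamma'|z^t)\le\min\{1,C(1+x)\Lambda^{-1}\phi^{-3/2}\}\le Ce^{x-\phi y}.$$
Hence (\ref{suff}) holds if $\eta$ is a small enough constant.

We next show that $\|\mu\|\ge c$. Since $Q'(S'_n=0)\ge c/\sqrt n$, it suffices to prove $Q'(\Gamma'|S'_n=0)\ge cw^2/n$. Under this conditioning the word is uniform among those of weight $D$.

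If $b\le\max\{\sqrt\ell,2\theta'\}$, the cycle lemma applied to the $N$ stage increments gives a probability of at least $1/N\ge cw^2/n$.

Otherwise, fix $x\in[b/4,b/2]$. By the central limit theorem for $S'_{\lfloor n/2\rfloor}$, the path reaches $(-\infty,-x]$ with probability at least $c$. At the first such time it lies in $(-x-\theta',-x]$. By the cycle lemma, it never goes lower afterwards with conditional probability at least $x/(\theta'n)$. These events are disjoint for values of $x$ spaced $\theta'$ apart. Adding them, we find that $\min_tS'_t\ge-b$ with probability at least $cb^2/n$. By the cycle lemma in reverse time, $S'_t\ge-(n-t)R$ for all $t$ with probability at least $R/(R+\theta')$. Both events are increasing in the path, so the FKG inequality gives the claim.

By (\ref{conv}), $F(D)\ge c$. Therefore $\Phi(s)\ge ce^{-sD}$, which is the required lower bound, and (\ref{steep}) gives $D^*\le D+C$. Thus $D^*=n\delta+\theta^{-1}\ln\Lambda+O(1)$, and the statement on expected distortions follows from Theorem \ref{t2}(c).\qed

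\begin{thebibliography}{99}
\bibitem{ABR} L.~Addario-Berry and B.~Reed, ``Minima in branching random walks,'' {\it Ann.\ Probab.}, vol.~37, 2009.
\bibitem{A13} E.~A\"{\i}d\'ekon, ``Convergence in law of the minimum of a branching random walk,'' {\it Ann.\ Probab.}, vol.~41, 2013.
\bibitem{BK} A.~Bovier and I.~Kurkova, ``Derrida's generalised random energy models 1: models with finitely many hierarchies,'' {\it Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.}, vol.~40, 2004.
\bibitem{B78} M.~Bramson, ``Maximal displacement of branching Brownian motion,'' {\it Comm.\ Pure Appl.\ Math.}, vol.~31, 1978.
\bibitem{B78b} M.~Bramson, ``Minimal displacement of branching random walk,'' {\it Z.\ Wahrsch.\ Verw.\ Gebiete}, vol.~45, 1978.
\bibitem{D85} B.~Derrida, ``A generalization of the random energy model which includes correlations between energies,'' {\it J.\ Physique Lett.}, vol.~46, 1985.
\bibitem{FZ} M.~Fang and O.~Zeitouni, ``Branching random walks in time inhomogeneous environments,'' arXiv:1112.1113.
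\bibitem{FKG} C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre, ``Correlation inequalities on some partially ordered sets,'' {\it Comm.\ Math.\ Phys.}, vol.~22, 1971.
\bibitem{G74} R.~G.~Gallager, ``Tree encoding for symmetric sources with a distortion measure,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~20, 1974.
\bibitem{J69} F.~Jelinek, ``Tree encoding of memoryless time-discrete sources with a fidelity criterion,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~15, 1969.
\bibitem{Kr} X.~Kriechbaum, ``Tightness for branching random walk in time-inhomogeneous random environment,'' arXiv:2205.11643.
\bibitem{L92} R.~Lyons, ``Random walks, capacity and percolation on trees,'' {\it Ann.\ Probab.}, vol.~20, 1992.
\bibitem{Mal} B.~Mallein, ``Maximal displacement in a branching random walk through interfaces,'' {\it Electron.\ J.\ Probab.}, vol.~20, 2015.
\bibitem{M07} N.~Merhav, ``The generalized random energy model and its application to the statistical physics of ensembles of hierarchical codes,'' arXiv:0712.4209.
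\bibitem{M08} N.~Merhav, ``On the statistical physics of directed polymers in a random medium and their relation to tree codes,'' arXiv:0812.2454.
\bibitem{N70} S.~V.~Nagaev, ``On the convergence speed of distribution of maximum sums of independent random variables,'' {\it Teor.\ Veroyatnost.\ i Primenen.}, vol.~15, no.~2, pp.~320--325, 1970.
\bibitem{OTT} T.~Obuchi, K.~Takahashi and K.~Takeda, ``Statistical mechanical analysis of a hierarchical random code ensemble in signal processing,'' arXiv:1011.3722.
\bibitem{SK} M.~A.~Schmidt and N.~Kistler, ``From Derrida's random energy model to branching random walks: from 1 to 3,'' {\it Electron.\ Commun.\ Probab.}, vol.~20, 2015.
\bibitem{T67} L.~Tak\'acs, {\it Combinatorial Methods in the Theory of Stochastic Processes}, Wiley, 1967.
\bibitem{ZYW} Z.~Zhang, E.-H.~Yang and V.~K.~Wei, ``The redundancy of source coding with a fidelity criterion, part one: known statistics,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~43, 1997.
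\end{thebibliography}

\end{document}
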